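\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\ee}{\varepsilon}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cs}{\mathcal{C}_\sigma}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\wto}{\rightharpoonup}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The Ericksen--Leslie system for mixtures]
{Global solvability of the Ericksen--Leslie system\\ for mixtures with only bounded coefficients}
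\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a mixture of immiscible nematic liquid crystals, the density, the viscosities and the elastic constants all jump across interfaces which move with the flow. We prove the global existence of weak solutions for such mixtures, with a unit director and without any smallness condition. The initial coefficients are only bounded and measurable, their contrast is arbitrary and vacuum is allowed. In dimension two we treat the full Oseen--Frank energy, the full Leslie stress and all data of finite energy. In every dimension we treat the simplified system when the initial director lies in a closed hemisphere. The second result rests on a compactness theorem for approximate harmonic maps with measurable coefficients, which fails for every larger spherical cap.
\end{abstract}

\maketitle

\section{Introduction and main results}

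\noindent The theory of Ericksen \cite{Er} and Leslie \cite{Le} describes a nematic liquid crystal by a velocity field and by a unit vector, the director, which gives the mean orientation of the molecules. The flow distorts the director, and the distortion acts back on the flow through an elastic stress. Each material has its own density, viscosities and elastic constants. When several materials flow together without mixing, all these quantities are carried by the fluid.

We collect them in one unknown, the composition $c=(\rho,c_2,\dots,c_m)$, whose first entry is the density. It takes values in a compact set $Z\subset[0,\infty)\times\RR^{m-1}$. In a bounded open set $\Omega\subset\RR^N$, $N\geq2$, we study the system
\begin{equation}\label{EL}
\begin{cases}
\;\partial_t c+\Div(c\otimes u)=0 & \RR_+\times\Omega,\\
\;\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\Pi=\Div\Sigma & \RR_+\times\Omega,\\
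\;\Div u=0 & \RR_+\times\Omega,\\
\;\gamma\,(\partial_t d+u\cdot\nabla d-L\nabla u)=h,\quad |d|=1 & \RR_+\times\Omega,\\
\;(u,d)=(0,d_0) & \RR_+\times\partial\Omega,\\
\;(c,\rho u,d)_{|t=0}=(c_0,\rho_0u_0,d_0) & \Omega.
\end{cases}
\end{equation}
Here $u\in\RR^N$ is the velocity, $\Pi$ the pressure and $d\in\SSS^2$ the director. We write $(\nabla u)_{ab}=\partial_bu_a$, and likewise for $d$, and we set $P_d=\Id-d\otimes d$. The elastic energy density, the molecular field and the stress are
\begin{equation}\label{const}
W=\tfrac12A\nabla d:\nabla d,\qquad
h=P_d\big(\Div(A\nabla d)-W_d\big),\qquad
\Sigma=V\nabla u-L^Th-(\nabla d)^TA\nabla d,
\end{equation}
where $W_d=\frac12(\partial_dA)\nabla d:\nabla d$. The scalar $\gamma=\gamma(c)$ is the rotational viscosity. The coefficients
\[
A:\RR^{3\times N}\to\RR^{3\times N},\qquad V:\RR^{N\times N}\to\RR^{N\times N},\qquad L:\RR^{N\times N}\to\RR^3
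\]
are linear maps depending on $(c,d)$. We always assume the following, for some $\kappa,\nu>0$ and all $(c,d)\in Z\times\SSS^2$.
\begin{itemize}
\item[(H1)] $A$ is symmetric, $A$ and $\partial_dA$ are continuous on $Z\times\RR^3$, and $Ap:p\geq\kappa|p|^2$.
\item[(H2)] $\gamma$, $V$ and $L$ are continuous, $\gamma>0$ and $d\cdot L\xi=0$. If $\tr\xi=0$, then $V\xi:\xi\geq\frac\nu2|\xi+\xi^T|^2$.
\end{itemize}
By the \emph{simplified system} we mean the case
\begin{itemize}
\item[(H3)] $A=\lambda(c)\,\Id$ and $L=0$.
\end{itemize}
Its elastic stress is $-\lambda\nabla d\odot\nabla d$, and its director equation is
\[
\gamma(\partial_td+u\cdot\nabla d)=\Div(\lambda\nabla d)+\lambda|\nabla d|^2d .
\]
Continuity in $c$ imposes no regularity in $x$, since the material constants themselves may be taken as the entries of $c$.

\begin{remark}\label{physical}
Let us check that the full physical model is included. The Oseen--Frank density is
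\[
2W_{OF}=k_1(\Div d)^2+k_2(d\cdot\curl d)^2+k_3|d\times\curl d|^2+k_{24}\big(\tr(\nabla d)^2-(\Div d)^2\big).
\]
Under the strict Ericksen inequalities $k_3>0$ and $0<k_{24}<2\min\{k_1,k_2\}$, it is positive definite on the matrices $p$ with $p^Td=0$. Then $Ap:p=2W_{OF}(d,P_dp)+|p^Td|^2$ satisfies (H1), and $W=W_{OF}$ on unit fields. A constant $k_{24}$ only contributes a null Lagrangian, so all positive $k_1,k_2,k_3$ are allowed.

Let $\alpha_1,\dots,\alpha_6$ be Leslie viscosities obeying the Parodi relation, with $\gamma=\alpha_3-\alpha_2$ and $\gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3$. Eliminating the time derivative of $d$ turns the Leslie stress into $V\nabla u-L^Th$, where
\begin{gather*}
L\xi=\xi^ad-\frac{\gamma_2}{\gamma}P_d\,\xi^sd,\\
V\xi:\xi=\alpha_1(d\cdot\xi^sd)^2+\alpha_4|\xi^s|^2+(\alpha_5+\alpha_6)|\xi^sd|^2-\frac{\gamma_2^2}{\gamma}|P_d\,\xi^sd|^2,
\end{gather*}
and $\xi^s$, $\xi^a$ are the symmetric and skew parts of $\xi$. Thus (H2) says that the dissipation is strictly positive. When $N=2$, gradients are completed by zeros to $3\times3$ matrices and the planar block of the stress is kept.
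\end{remark}

\subsubsection*{Some developments in the theory}
Without a director, Lions \cite[Chapter 2]{Li} constructed global weak solutions for large data, with a bounded density and a density-dependent viscosity. His theorem is the basic existence result for mixtures of ordinary fluids. Our aim is its counterpart for liquid crystals.

Our starting point is the work of De Anna \cite{DA}, which is also motivated by mixtures. Building on Huang, Paicu and Zhang \cite{HPZ}, he solves a simplified inhomogeneous system globally in $\RR^N$ when the density is close to a constant in $L^\infty$ and $(u_0,\nabla d_0)$ is small in a critical Besov space. He proves uniqueness for slightly smoother data. In his model the constants $\nu$, $\lambda$ and $\gamma$ are the same in all components.

For large data and a single material in the plane, global weak solutions with finitely many singular times are due to Lin, Lin and Wang \cite{LLW} and to Hong \cite{Ho}. The Oseen--Frank energy was treated by Hong and Xin \cite{HX}, the Leslie stress by Huang, Lin and Wang \cite{HLW}, and both together by Wang and Wang \cite{WW}. Kortum \cite{Ko} and Du, Huang and Wang \cite{DHW} passed to the limit in the Ginzburg--Landau approximation of the simplified system. With a variable density, see J.~Li \cite{JL}, who imposes an angle condition on the director, and \cite{LLTZ}.

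In dimension three, Lin and Wang \cite{LW} obtained global weak solutions of the homogeneous simplified system for directors in a hemisphere. For the Oseen--Frank energy, Lasarzik \cite{La} constructed measure-valued solutions. More is known when the constraint $|d|=1$ is replaced by a penalty, see \cite{LL,JT,EL}.

To our knowledge, no existence theorem for large data and a unit director allows the elastic constants to jump across an interface carried by the flow. Such a jump removes the tools on which the above results for $|d|=1$ depend. The dissipation no longer controls $\nabla^2d$, even at small energy. The monotonicity formula used in \cite{LW} would require a derivative of the coefficients. A local energy inequality would require information on the pressure which is not available for a rough density with vacuum. Finally, the elastic force contains the term $W_c\nabla c$, so it only makes sense as the divergence of a stress. One really has to pass to the limit in a quadratic function of $\nabla d$.

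\subsubsection*{The functional framework}
The initial data will only be assumed to satisfy
\begin{equation}\label{data}
c_0:\Omega\to Z\ \text{ is measurable},\qquad \sqrt{\rho_0}\,u_0\in L^2(\Omega),\qquad d_0\in H^1(\Omega;\SSS^2).
\end{equation}
Let $\Cs$ be the space of divergence-free fields in $C_c^\infty(\Omega)$, and let $H_\sigma$ be its closure in $H^1_0(\Omega)$. We set
\begin{gather*}
\Aa=\{d\in d_0+H^1_0(\Omega):|d|=1\},\qquad E(c,d)=\int_\Omega W(c,d,\nabla d),\\
\Ee_0=\frac12\int_\Omega\rho_0|u_0|^2+E(c_0,d_0),\qquad
\Dd=\int_\Omega\Big(V\nabla u:\nabla u+\frac{|h|^2}{\gamma}\Big).
\end{gather*}
By (H2), $\Dd$ controls $\|\nabla u\|_{L^2}^2+\|h\|_{L^2}^2$ for $u\in H_\sigma$. The weak form of the second relation in \eqref{const} is
\begin{equation}\label{mol}
\int A\nabla d:\nabla(P_d\zeta)+(W_d+h)\cdot P_d\zeta=0\qquad\text{for all }\zeta\in C_c^\infty(\Omega;\RR^3).
\end{equation}
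By mollification, it then holds for all bounded $\zeta\in H^1$ with compact support.

\begin{definition}\label{def}
A triple $(c,u,d)$ is a global weak solution of \eqref{EL} if the following conditions hold.
\begin{itemize}
\item[$\rhd$] $c\in C([0,\infty);L^1)$ takes values in $Z$, $c(0)=c_0$, and the first equation of \eqref{EL} holds in distributions.
\item[$\rhd$] $d\in C([0,\infty);L^2)\cap L^\infty(\RR_+;H^1)$, $d(t)\in\Aa$ and $d(0)=d_0$. The field $h$ defined by the fourth equation of \eqref{EL} belongs to $L^2(\RR_+\times\Omega)$ and satisfies \eqref{mol} for a.e.\ $t$.
\item[$\rhd$] $u\in L^2(\RR_+;H_\sigma)$, $\sqrt\rho\,u\in L^\infty(\RR_+;L^2)$ and, for every $\varphi\in\Cs$ and a.e.\ $t$,
\[
\int_\Omega\rho u(t)\cdot\varphi=\int_\Omega\rho_0u_0\cdot\varphi+\int_0^t\!\!\int_\Omega(\rho u\otimes u-\Sigma):\nabla\varphi .
\]
\item[$\rhd$] For a.e.\ $t$,
\begin{equation}\label{energy}
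\frac12\int_\Omega\rho|u|^2(t)+E(c(t),d(t))+\int_0^t\Dd\leq\Ee_0 .
\end{equation}
\end{itemize}
\end{definition}

\subsubsection*{The planar case}
Our first result concerns the full system and puts no restriction on the data.

\begin{theorem}\label{thm2d}
Let $N=2$ and assume {\rm(H1)} and {\rm(H2)}. For all data \eqref{data}, system \eqref{EL} has a global weak solution with the following additional properties. There are times
\[
0=T_0<T_1<\dots<T_J<T_{J+1}=\infty,\qquad J\leq\Ee_0/\ee_0,
\]
such that
\[
d\in L^{2/\alpha}_{loc}\big([T_j,T_{j+1});C^\alpha_{loc}(\Omega)\big)\qquad\text{for }0\leq j\leq J,
\]
and for a.e.\ $t>T_j$ the right-hand side of \eqref{energy} can be replaced by $\Ee_0-j\ee_0$. The constants $\ee_0>0$ and $\alpha\in(0,1)$ depend only on $A$.
\end{theorem}

Finite time singularities are known to occur already for one material and $u=0$, see \cite{CDY}.

\subsubsection*{The case of arbitrary dimension}
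Our second result extends the theorem of Lin and Wang to mixtures, in all dimensions.

\begin{theorem}\label{thmNd}
Let $N\geq2$ and assume {\rm(H1)--(H3)}. For all data \eqref{data} with $d_0\cdot e_3\geq0$, system \eqref{EL} has a global weak solution with $d\cdot e_3\geq0$.
\end{theorem}

In both theorems $c(t)$ has the same distribution as $c_0$. In particular, a mixture of finitely many components remains one, and each component keeps its volume. Theorem \ref{thmNd} depends on the following statement, which applies to arbitrary weak solutions and assumes no stationarity.

\begin{theorem}\label{thmcomp}
Let $U\subset\RR^N$ be bounded and open. Let $\lambda_n\to\lambda$ in measure, with $0<\inf_{n,x}\lambda_n\leq\sup_{n,x}\lambda_n<\infty$. Let $d_n\in H^1(U;\SSS^2)$ satisfy $d_n\cdot e_3\geq0$ and
\begin{equation}\label{approxharm}
\Div(\lambda_n\nabla d_n)+\lambda_n|\nabla d_n|^2d_n=f_n,\qquad\sup_n\|f_n\|_{L^2(U)}<\infty .
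\end{equation}
If $d_n\wto d$ in $H^1(U)$, then $d_n\to d$ in $H^1_{loc}(U)$.

For every $\delta>0$, the statement becomes false if the hemisphere is replaced by the cap $\{d\cdot e_3\geq-\delta\}$, even when $f_n=0$ and $\lambda_n$ takes only two values.
\end{theorem}

\begin{remark}
We do not prove uniqueness. Nor do we settle the case of unrestricted directors for $N\geq3$. For the simplified system in that case, we only obtain solutions up to an arbitrarily small defect in the stress (Proposition \ref{smalldefect}).
\end{remark}

\subsubsection*{Strategy of the proofs}
We discretize time. At each step the director is relaxed by a minimization and is then transported together with the composition. Minimizing movements are a classical tool for harmonic map flows, see \cite{BCGS} and, for a two-phase problem, \cite{WWZ}. However, comparison with the previous step only gives half of the dissipation, and this is not enough to cancel the Leslie coupling. We recover all of it by choosing the length of each step. The argument combines De Giorgi's formula for the derivative of the minimal value \cite[Chapter 3]{AGS} with a selection in the spirit of Struwe's monotonicity trick \cite{St2}.

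In the plane, the global energy inequality bounds the lack of compactness of $\nabla d$ by the energy lost in the limit. While this loss is below a fixed threshold, a H\"older estimate valid for measurable coefficients gives compactness. When the threshold is reached we restart from the limit state. Such restarts go back to Struwe \cite{St1}, and energy defects are discarded in a similar way for the Euler equations, see \cite{BFH}. No local energy inequality is used.

For the hemisphere we use the conservation laws of sphere-valued maps, as in Chen \cite{Ch}. The main observation is that the curl of the angular current is dominated pointwise by the nonnegative source in the equation for $d\cdot e_3$. This source is compact in $H^{-1}$, so the div-curl lemma applies.

The paper is organized as follows. Section \ref{sec:prel} collects some tools. Section \ref{sec:approx} constructs the approximate solutions, and Section \ref{sec:limit} studies their limit. Theorem \ref{thmcomp} is proved in Section \ref{sec:hemi}, and Theorems \ref{thm2d} and \ref{thmNd} in Section \ref{sec:exist}. The appendix contains the planar elliptic estimates.

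\section{Preliminaries}\label{sec:prel}

\noindent We first recall two known results. The first is the stability theorem of the DiPerna--Lions theory \cite{DL}, in the form of \cite[Theorem 2.4]{Li}. It holds in any bounded open set, since all functions can be extended by zero to a large ball.

\begin{theorem}\label{transport}
Let $u_n\wto u$ in $L^2(0,T;H_\sigma)$. Let $c_n\in C([0,T];L^1)$ be uniformly bounded solutions of $\partial_tc_n+\Div(c_n\otimes u_n)=0$ with $c_n(0)=c_0$. Then $c_n$ converges in $C([0,T];L^1)$ to a solution $c$ of $\partial_tc+\Div(c\otimes u)=0$.
\end{theorem}

\begin{theorem}[Div-curl lemma of Murat and Tartar \cite{Mu}]\label{divcurl}
Let $F_n\wto F$ and $G_n\wto G$ in $L^2(U;\RR^N)$. If $(\Div F_n)$ and $(\curl G_n)$ are relatively compact in $H^{-1}_{loc}(U)$, then $F_n\cdot G_n\to F\cdot G$ in distributions.
\end{theorem}

The next lemma will give both lower semicontinuity and strong convergence.

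\begin{lemma}\label{quad}
On a set of finite measure, let $M_n$ be uniformly bounded matrix fields converging to $M$ in measure, and let $f_n\wto f$ in $L^2$. Then $M_nf_n\wto Mf$ in $L^2$, and
\[
\int M_nf_n\cdot f_n=\int Mf\cdot f+\int M_n(f_n-f)\cdot(f_n-f)+o(1).
\]
\end{lemma}

\begin{proof}
By dominated convergence, $M_ng\to Mg$ and $M_n^Tg\to M^Tg$ in $L^2$ for every fixed $g\in L^2$. This gives the first claim. The second follows by expanding the last integral.
\end{proof}

\begin{lemma}\label{dom}
Let $\omega_n,\mu_n\in L^1(\RR^N)$ be supported in a fixed compact set, with $|\omega_n|\leq\mu_n$. If $(\mu_n)$ is relatively compact in $H^{-1}(\RR^N)$, then so is $(\omega_n)$.
\end{lemma}

\begin{proof}
For $R\geq1$, the operator $\Lambda_R=(R^2-\Delta)^{-1/2}$ is the convolution with a positive Bessel kernel. Hence $|\Lambda_R\omega_n|\leq\Lambda_R\mu_n$, and
\[
\int_{|\xi|>R}\frac{|\widehat{\omega_n}(\xi)|^2}{|\xi|^2}\,d\xi\leq C\|\Lambda_R\omega_n\|_{L^2}^2\leq C\|\Lambda_R\mu_n\|_{L^2}^2 .
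\]
The operators $\Lambda_R:H^{-1}\to L^2$ are uniformly bounded and tend to zero pointwise as $R\to\infty$, hence uniformly on compact sets. So the high frequencies of $\omega_n$ are small in $H^{-1}$, uniformly in $n$. Testing $\mu_n$ with a cut-off function shows that $(\omega_n)$ is bounded in $L^1$. The functions $\widehat{\omega_n}$ are therefore uniformly bounded and uniformly Lipschitz, and the Ascoli theorem handles the region $|\xi|\leq R$.
\end{proof}

In order to restart a solution, we need its state at every time. Because of the vacuum, the velocity is not defined at every time, and we use the momentum instead. A \emph{state} is a triple $(c,\ell,d)$, where $c:\Omega\to Z$ is measurable, $d\in\Aa$, and $\ell$ is a linear form on $\Cs$ such that
\begin{equation}\label{kin}
K(\rho,\ell):=\sup_{\varphi\in\Cs}\Big\{\ell(\varphi)-\frac12\int\rho|\varphi|^2\Big\}<\infty .
\end{equation}
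Its energy is $K(\rho,\ell)+E(c,d)$. By the Riesz theorem, there is a unique $v$ in the $L^2$-closure of $\sqrt\rho\,\Cs$ such that
\begin{equation}\label{riesz}
\ell(\varphi)=\int\sqrt\rho\,v\cdot\varphi,\qquad\text{and then}\qquad K(\rho,\ell)=\tfrac12\|v\|_{L^2}^2 .
\end{equation}
If $\ell(\varphi)=\int\rho u\cdot\varphi$, then $K(\rho,\ell)\leq\frac12\int\rho|u|^2$, with equality when $u\in H_\sigma$. In particular, the data \eqref{data} define a state of energy at most $\Ee_0$.

\section{Approximate solutions}\label{sec:approx}

\noindent In this section and the next, $N\geq2$ is arbitrary and only (H1) and (H2) are assumed. We begin with the relaxation step. Given a measurable $c:\Omega\to Z$, $d\in\Aa$, $g\in L^2(\Omega;\RR^3)$ and $s>0$, consider on $\Aa$ the functional
\[
\Phi_s(v)=E(c,v)-\int\gamma\,g\cdot(v-d)+\frac1{2s}\int\gamma\,|v-d|^2,\qquad\gamma=\gamma(c).
\]
It has a minimizer $\hat d$, by the compactness of $H^1_0\subset L^2$ and Lemma \ref{quad}. Put
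\begin{equation}\label{wh}
w=\frac{\hat d-d}{s},\qquad h=\gamma\,(w-g).
\end{equation}
The variations $(\hat d+\ee\zeta)/|\hat d+\ee\zeta|$ show that $(c,\hat d,h)$ satisfies \eqref{mol}. At this stage $h$ need not be orthogonal to $\hat d$.

\begin{lemma}[Choice of the step]\label{step}
Let $0<\tau\leq1$, $\delta>0$ and $M>E(c,d)+\frac12\int\gamma|g|^2$. There is $s\in[\tau e^{-M/(\delta\tau)},\tau]$ such that every minimizer $\hat d$ of $\Phi_s$ satisfies
\begin{equation}\label{stepineq}
E(c,\hat d)+s\int\frac{|h|^2}\gamma+s\int h\cdot g\leq E(c,d)+\delta s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(s)=E(c,d)-\min\Phi_s$. We have $\Phi_s(d)=E(c,d)$ and
\begin{equation}\label{lowerPhi}
\Phi_s(v)\geq E(c,v)-\frac s2\int\gamma|g|^2 ,
\end{equation}
so $0\leq\psi<M$ on $(0,1]$. As an infimum of affine functions of $1/s$, the quantity $\min\Phi_s$ is concave in $1/s$. Hence $\psi$ is locally Lipschitz.

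Let $s$ be a point of differentiability of $\psi$, and let $\hat d$ minimize $\Phi_s$. The function $\sigma\mapsto\Phi_\sigma(\hat d)-\min\Phi_\sigma$ is nonnegative and vanishes at $\sigma=s$. Therefore $\psi'(s)=\frac12\int\gamma|w|^2$, and
\[
s^2\Big(\frac{\psi(s)}s\Big)'=s\psi'(s)-\psi(s)=E(c,\hat d)-E(c,d)+s\int h\cdot w .
\]
Since $w=h/\gamma+g$, inequality \eqref{stepineq} is equivalent to $(\psi/s)'\leq\delta/s$. If this failed for a.e.\ $s$ in the given interval, integration would give $\psi(\tau)/\tau\geq M/\tau$, a contradiction.
\end{proof}

Now fix an initial state $(c_0,\ell_0,d_0)$, denote its energy by $\Ee(0)$, and let $v_0$ be given by \eqref{riesz}. Let $(\varphi_l)_{l\geq1}$ be dense in $\Cs$ for the $C^1$ norm. For $n\geq2$, choose $u_{0,n}\in\Cs$ and then $\ee_n\in(0,1/n]$ such that
\[
\sqrt{\rho_0}\,u_{0,n}\to v_0\ \text{ in }L^2,\qquad\ee_n\|u_{0,n}\|_{L^2}^2\leq1/n .
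\]
Let $\Gg_n$ be the span of $\varphi_1,\dots,\varphi_n,u_{0,n}$. A tilde over a density means that $\ee_n$ has been added to it. The maximal step $\tau=\tau_n\leq n^{-2}$ will be fixed below.

We start from $t_0=0$ and $(c^0,u^0,d^0)=(c_0,u_{0,n},d_0)$. Given $(c^i,u^i,d^i)$ at a time $t_i<n$, with $u^i\in\Gg_n$ and $d^i\in\Aa$, we perform three operations. The symbols $\gamma^i$, $V^i$, $L^i$ denote the coefficients evaluated at $(c^i,d^i)$.

\smallskip\noindent\emph{Relaxation.} Apply Lemma \ref{step} to $c^i$, $d^i$, $g=L^i\nabla u^i$ and $\delta=n^{-2}$, with $M=1+E(c^i,d^i)+\frac12\int\gamma^i|g|^2$. This gives a step $s_i$, a minimizer $\hat d^i$, and fields $w^i$, $h^i$ as in \eqref{wh}. Set $t_{i+1}=t_i+s_i$ and
\[
S^i=(\nabla\hat d^i)^TA(c^i,\hat d^i)\nabla\hat d^i,\qquad\Sigma^i=V^i\nabla u^i-(L^i)^Th^i-S^i .
\]

\noindent\emph{Transport.} Let $X_s$ be the flow of the autonomous field $u^i$. It preserves the measure and is the identity outside a compact subset of $\Omega$. Set
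\[
c^{i+1}=c^i\circ X_{s_i}^{-1},\qquad d^{i+1}=\hat d^i\circ X_{s_i}^{-1}\in\Aa .
\]

\noindent\emph{Momentum.} Since $\tilde\rho^{i+1}\geq\ee_n$, there is a unique $u^{i+1}\in\Gg_n$ such that, for all $\varphi\in\Gg_n$,
\begin{equation}\label{dmom}
\int\tilde\rho^{i+1}u^{i+1}\cdot\varphi=\int\tilde\rho^iu^i\cdot\varphi+s_i\int(\tilde\rho^iu^i\otimes u^i-\Sigma^i):\nabla\varphi .
\end{equation}

The discrete energy and dissipation are
\[
\Ee^i=\frac12\int\tilde\rho^i|u^i|^2+E(c^i,d^i),\qquad
\Dd^i=\int\Big(V^i\nabla u^i:\nabla u^i+\frac{|h^i|^2}{\gamma^i}\Big).
\]
By construction, $\Ee^0\to\Ee(0)$ as $n\to\infty$.

\begin{prop}\label{scheme}
If $\tau_n$ is small enough, the scheme reaches a time $t_i\geq n$ in finitely many steps. At every step, and for all $\zeta\in C_c^\infty(\Omega;\RR^3)$,
\begin{gather}
\Ee^{i+1}+(1-n^{-2})\sum_{l\leq i}s_l\Dd^l\leq\Ee^0+\frac3n,\label{denergy}\\
|E(c^{i+1},d^{i+1})-E(c^i,\hat d^i)|\leq n^{-2},\label{hatE}\\
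\Big|\int(d^{i+1}-d^i)\cdot\zeta-s_i\int\big(w^i\cdot\zeta+\hat d^i\cdot(u^i\cdot\nabla\zeta)\big)\Big|\leq n^{-2}s_i\|\zeta\|_{C^2}.\label{ddir}
\end{gather}
\end{prop}

\begin{proof}
We argue by induction, assuming $\Ee^i\leq\Ee^0+2$, and we write $s=s_i$. Below, $C_n$ and the constants in $O(\cdot)$ may depend on $n$ and on the data, but not on $i$ or $\tau$. Since $\Gg_n$ has finite dimension and $\tilde\rho^i\geq\ee_n$, we have $\|u^i\|_{C^2}\leq C_n$. By \eqref{lowerPhi}, also $E(c^i,\hat d^i)\leq C_n$.

We first compute the elastic energy. We have $(\nabla d^{i+1})\circ X_s=\nabla\hat d^i(\nabla X_s)^{-1}$ and $(\nabla X_s)^{-1}=\Id-s\nabla u^i+O(s^2)$. A change of variables gives
\begin{equation}\label{elastic}
E(c^{i+1},d^{i+1})=E(c^i,\hat d^i)-s\int S^i:\nabla u^i+O(s^2).
\end{equation}
No derivative of $c^i$ appears, because $c$ and $d$ are moved by the same map.

We turn to the kinetic energy. For any $F\in C^2_c(\Omega)$,
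\begin{equation}\label{rhoF}
\int\tilde\rho^{i+1}F=\int\tilde\rho^i\,F\circ X_s=\int\tilde\rho^i(F+s\,u^i\cdot\nabla F)+O(s^2\|F\|_{C^2}).
\end{equation}
Take $F=u^i\cdot\varphi$ and subtract from \eqref{dmom}. This yields
\[
\|u^{i+1}-u^i\|_{L^2}\leq C_ns\,(1+\|h^i\|_{L^2}).
\]
Next, use the identity $\frac12|u^{i+1}|^2=u^{i+1}\cdot u^i-\frac12|u^i|^2+\frac12|u^{i+1}-u^i|^2$, together with \eqref{dmom} for $\varphi=u^i$ and \eqref{rhoF} for $F=\frac12|u^i|^2$. The convective terms cancel, and we get
\begin{equation}\label{kinetic}
\frac12\int\tilde\rho^{i+1}|u^{i+1}|^2=\frac12\int\tilde\rho^i|u^i|^2-s\int\Sigma^i:\nabla u^i+O\big(s^2(1+\Dd^i)\big).
\end{equation}

When we add \eqref{stepineq}, \eqref{elastic} and \eqref{kinetic}, the terms $S^i:\nabla u^i$ and $h^i\cdot L^i\nabla u^i$ cancel. Thus
\[
\Ee^{i+1}+(1-C_n\tau)\,s\,\Dd^i\leq\Ee^i+(n^{-2}+C_n\tau)\,s .
\]
By \eqref{elastic}, the left-hand side of \eqref{hatE} is at most $C_n\tau$. The left-hand side of \eqref{ddir} equals $|\int\hat d^i\cdot(\zeta\circ X_s-\zeta-s\,u^i\cdot\nabla\zeta)|$, which is at most $C_n\tau s\|\zeta\|_{C^2}$.

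We fix $\tau$ so that $C_n\tau\leq n^{-2}$. Then \eqref{hatE} and \eqref{ddir} hold. Summing the energy inequalities and using $t_{i+1}\leq n+1$ gives \eqref{denergy}, which closes the induction. Finally, the constant $M$ in the relaxation step is bounded independently of $i$. So the steps $s_i$ are bounded from below, and there are finitely many of them.
\end{proof}

\section{Passing to the limit}\label{sec:limit}

\noindent Let $c_n$, $u_n$, $d_n$, $\hat d_n$, $w_n$, $h_n$, $\Sigma_n$, $\Dd_n$ be the functions of time which are equal on $[t_i,t_{i+1})$ to $c^i$, $u^i$, $d^i$, and so on. By Proposition \ref{scheme}, for every $T$ and $n>T$,
\begin{equation}\label{bounds}
\|(\sqrt{\tilde\rho_n}\,u_n,\nabla d_n,\nabla\hat d_n)\|_{L^\infty(0,T;L^2)}+\|(\nabla u_n,h_n,w_n)\|_{L^2(0,T;L^2)}\leq C,
\end{equation}
with $C$ independent of $n$ and $T$.

\begin{prop}\label{limit}
There are a subsequence, states $(c(t),\ell(t),d(t))_{t\geq0}$ starting from $(c_0,\ell_0,d_0)$, and fields $u\in L^2(\RR_+;H_\sigma)$, $h\in L^2(\RR_+;L^2)$, such that the following hold for every $T<\infty$.
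\begin{itemize}
\item[(i)] $c_n(t)\to c(t)$ in $L^1$, $d_n(t),\hat d_n(t)\to d(t)$ in $L^2$, and $\tilde\rho_nu_n(t)\to\ell(t)$ in $H_\sigma'$, uniformly on $[0,T]$. The limits are continuous in these spaces.
\item[(ii)] $\nabla u_n\wto\nabla u$, $h_n\wto h$ and $\sqrt{\tilde\rho_n}\,u_n\to\sqrt\rho\,u$ in $L^2(0,T;L^2)$. Moreover $\ell(t)=\rho u(t)$ for a.e.\ $t$.
\item[(iii)] The first and the fourth equations of \eqref{EL} hold.
\item[(iv)] Let $\Ee(t)$ be the energy of the state at time $t$, and define the lost energy
\[
\Theta(t)=\Ee(0)-\Ee(t)-\int_0^t\Dd .
\]
Then $\Theta$ is upper semicontinuous, $\Theta(0)=0$, and whenever $\theta_n\to t$,
\begin{equation}\label{key}
\frac\kappa2\limsup_{n\to\infty}\|\nabla\hat d_n(\theta_n)-\nabla d(t)\|_{L^2(\Omega)}^2\leq\Theta(t).
\end{equation}
In particular $\Theta\geq0$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{bounds}, we may assume that $u_n$ and $h_n$ converge weakly. At the times $t_i$, the function $c_n$ agrees with the exact solution of the transport equation with velocity $u_n$. Since $\tau_n\to0$, Theorem \ref{transport} gives the convergence of $c_n$ and the equation for $c$. It also shows that $c(t)$ takes values in $Z$ and has the distribution of $c_0$.

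By \eqref{dmom}, \eqref{ddir} and \eqref{bounds}, for fixed $l$ and $\zeta$ the functions
\[
t\mapsto\int\tilde\rho_nu_n(t)\cdot\varphi_l,\qquad t\mapsto\int d_n(t)\cdot\zeta
\]
differ by $o(1)$, uniformly on $[0,T]$, from sequences which are bounded in $C^{1/2}([0,T])$. The values $\tilde\rho_nu_n(t)$ lie in a bounded subset of $L^2$, hence in a compact subset of $H_\sigma'$. The values $d_n(t)$ lie in a compact subset of $L^2$. The Ascoli theorem and a diagonal argument give the convergence of $d_n$ and of $\tilde\rho_nu_n$. Moreover $\|\hat d^i-d^i\|_{L^2}^2\leq\tau_ns_i\|w^i\|_{L^2}^2\leq C\tau_n$. This proves (i).

By Lemma \ref{quad}, $\tilde\rho_nu_n\wto\rho u$ and $\sqrt{\tilde\rho_n}\,u_n\wto\sqrt\rho\,u$. So $\ell=\rho u$ for a.e.\ $t$, and by (i),
\[
\int_0^T\!\!\int\tilde\rho_n|u_n|^2=\int_0^T\langle\tilde\rho_nu_n,u_n\rangle_{H_\sigma',H_\sigma}\longrightarrow\int_0^T\langle\ell,u\rangle=\int_0^T\!\!\int\rho|u|^2 .
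\]
This proves (ii). The same lemma gives $w_n\wto h/\gamma+L\nabla u$. Summing \eqref{ddir} and passing to the limit, we obtain (iii).

For (iv), let $\theta_n\in[t_i,t_{i+1})$ and put $\theta_n'=t_{i+1}$, so that $\theta_n'\to t$. By \eqref{denergy} and \eqref{hatE},
\[
\frac12\int\tilde\rho_n|u_n|^2(\theta_n')+(1-n^{-2})\int_0^{\theta_n'}\Dd_n+E\big(c_n(\theta_n),\hat d_n(\theta_n)\big)\leq\Ee(0)+o(1).
\]
By (i) and \eqref{kin}, the lower limit of the first term is at least $K(\rho(t),\ell(t))$, which is therefore finite. By Lemma \ref{quad} and (H2), the lower limit of the second term is at least $\int_0^t\Dd$. Since $\nabla\hat d_n(\theta_n)\wto\nabla d(t)$, the same lemma and (H1) bound the third term from below by
\[
E(c(t),d(t))+\frac\kappa2\|\nabla\hat d_n(\theta_n)-\nabla d(t)\|_{L^2}^2+o(1).
\]
This proves \eqref{key}. Finally, $K(\rho(t),\ell(t))$ is a supremum of continuous functions of $t$, and $E(c(t),d(t))$ is lower semicontinuous by Lemma \ref{quad}. Hence $\Theta$ is upper semicontinuous.
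\end{proof}

Only the terms which are quadratic in $\nabla d$ remain. The next lemma reduces them to a question at fixed time.

\begin{lemma}\label{criterion}
Let $T_*\in(0,\infty]$. Suppose that, for every $t<T_*$, we have $\hat d_n(t)\to d(t)$ in $H^1_{loc}(\Omega)$ along each subsequence on which $\|h_n(t)\|_{L^2}$ is bounded. Then \eqref{mol} holds for a.e.\ $t<T_*$. Moreover, for all $\varphi\in\Cs$ and all finite $t\leq T_*$,
\begin{equation}\label{mom}
\ell(t)(\varphi)=\ell_0(\varphi)+\int_0^t\!\!\int(\rho u\otimes u-\Sigma):\nabla\varphi .
\end{equation}
\end{lemma}

\begin{proof}
Fix $T<T_*$ and $\Omega'\Subset\Omega$, and put $q_n(t)=\|\nabla\hat d_n(t)-\nabla d(t)\|_{L^2(\Omega')}^2\leq C$. For each $R$, the hypothesis says that $q_n(t)\mathbf 1_{\{\|h_n(t)\|_{L^2}\leq R\}}\to0$ for every $t\leq T$. The set of times where $\|h_n(t)\|_{L^2}>R$ has measure at most $C/R^2$. By dominated convergence, $\limsup_n\int_0^Tq_n\leq C/R^2$. Hence $\nabla\hat d_n\to\nabla d$ in $L^2((0,T)\times\Omega')$.

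With Proposition \ref{limit}, this allows us to pass to the limit in \eqref{mol} for $(c_n,\hat d_n,h_n)$, after integration against a function of time. It also gives $\Sigma_n\wto\Sigma$ in $L^1((0,T)\times\Omega')$. Summing \eqref{dmom}, we obtain \eqref{mom} for $\varphi=\varphi_l$ and $t<T_*$. The general case follows by density and by the continuity of $\ell$.
\end{proof}

\section{Compactness in the hemisphere}\label{sec:hemi}

\noindent This section is devoted to the proof of Theorem \ref{thmcomp}.

\subsection{Strong convergence}
Write $d_n=(y_n,z_n)$ with $y_n\in\RR^2$ and $z_n\geq0$, and likewise $d=(y,z)$. Introduce the currents
\[
J_n=z_n\nabla y_n-y_n\otimes\nabla z_n,\qquad j_n=y_{n,1}\nabla y_{n,2}-y_{n,2}\nabla y_{n,1},
\]
and define $J$, $j$ from $d$ in the same way. Up to order and sign, these are the components of $d_n\times\nabla d_n$, so
\begin{equation}\label{split}
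|\nabla d_n|^2=|J_n|^2+|j_n|^2 .
\end{equation}
Since $d_n\to d$ in measure, $J_n\wto J$ and $j_n\wto j$ in $L^2$. Testing \eqref{approxharm} with $d_n\times\zeta$ gives
\begin{equation}\label{cons}
\Div(\lambda_n\,d_n\times\nabla d_n)=d_n\times f_n .
\end{equation}
Thus $\Div(\lambda_nJ_n)$ and $\Div(\lambda_nj_n)$ are bounded in $L^2$. Let $\eta\in C_c^\infty(U)$ be any nonnegative function.

\smallskip\noindent\emph{Step 1: convergence away from the equator.}
Test the equation for $\Div(\lambda_nJ_n)$ with $\eta(y_n-y)$. Since $y_n\to y$ in $L^2$, we get
\[
\int\eta\lambda_nJ_n:\nabla y_n=\int\eta\lambda_nJ_n:\nabla y+o(1)\longrightarrow\int\eta\lambda J:\nabla y .
\]
The constraint gives $(\nabla y_n)^Ty_n=-z_n\nabla z_n$, hence $J_n:\nabla y_n=z_n|\nabla d_n|^2$. The same identity holds for $d$. Lemma \ref{quad} with $M_n=\eta\lambda_nz_n$ now yields
\begin{equation}\label{away}
\int\eta\,z_n|\nabla d_n-\nabla d|^2\longrightarrow0 .
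\end{equation}

\noindent\emph{Step 2: convergence of the vertical component.}
The third component of \eqref{approxharm} reads
\begin{equation}\label{vertical}
\mu_n:=\lambda_nz_n|\nabla d_n|^2=f_{n,3}-\Div(\lambda_n\nabla z_n),\qquad\mu_n\geq0 .
\end{equation}
For $\delta>0$, test this equation with $\eta(\delta-z_n)_+$. Since $\mu_n\geq0$ and $0\leq(\delta-z_n)_+\leq\delta$, we obtain
\[
\int_{\{z_n<\delta\}}\eta\lambda_n|\nabla z_n|^2\leq\int(\delta-z_n)_+\big(\eta f_{n,3}+\lambda_n\nabla z_n\cdot\nabla\eta\big)\leq C\delta .
\]
On the set $\{z_n\geq\delta\}$ we use \eqref{away}. Altogether, $\limsup_n\int\eta|\nabla z_n|^2\leq\int\eta|\nabla z|^2+C\delta$. As $\delta$ is arbitrary, $\nabla z_n\to\nabla z$ in $L^2_{loc}$.

This has two consequences. Together with \eqref{away}, it shows that $J_n\to J$ in $L^2_{loc}$. Together with \eqref{vertical}, it shows that $(\eta\mu_n)$ is relatively compact in $H^{-1}(\RR^N)$.

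\smallskip\noindent\emph{Step 3: convergence of the angular current.}
For $a\neq b$ we have, in distributions,
\[
\partial_aj_{n,b}-\partial_bj_{n,a}=2\,(\partial_ad_n\times\partial_bd_n)\cdot e_3 .
\]
The vector $\partial_ad_n\times\partial_bd_n$ is parallel to $d_n$ almost everywhere. Therefore
\[
|\partial_aj_{n,b}-\partial_bj_{n,a}|\leq2z_n|\partial_ad_n||\partial_bd_n|\leq C\mu_n .
\]
By Step 2 and Lemma \ref{dom}, $(\curl j_n)$ is relatively compact in $H^{-1}_{loc}$. Theorem \ref{divcurl}, applied to $\lambda_nj_n$ and $j_n$, gives $\int\eta\lambda_n|j_n|^2\to\int\eta\lambda|j|^2$. By Lemma \ref{quad}, $j_n\to j$ in $L^2_{loc}$. In view of \eqref{split}, $\int\eta|\nabla d_n|^2\to\int\eta|\nabla d|^2$. This proves the strong convergence.

\subsection{Optimality of the hemisphere}
Let $0<\delta<\pi/2$. It is enough to treat $N=2$, since the example can be extended independently of the other variables. We look for a solution of the form
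\[
d(x)=\Big(\sin\phi(\sigma)\frac x{|x|},\ \cos\phi(\sigma)\Big),\qquad\lambda=\lambda(\sigma),\qquad\sigma=\log|x| .
\]
Equation \eqref{approxharm} with $f=0$ becomes $(\lambda\phi')'=\lambda\sin\phi\cos\phi$.

Solve $\phi''=\sin\phi\cos\phi$ with $\phi(0)=\pi/2+\delta$ and $\phi'(0)=0$. Then $(\phi')^2=\sin^2\phi-\cos^2\delta$, so $\phi$ first reaches $\pi/2$ at some $\sigma_0>0$, with $\phi'(\sigma_0)=-\sin\delta$. For $\sigma>\sigma_0$, continue $\phi$ by solving $\phi'=-\sin\phi$, and extend it evenly to $\sigma<0$. Set $\lambda=1/\sin\delta$ for $|\sigma|<\sigma_0$ and $\lambda=1$ elsewhere.

Both $\phi$ and $\lambda\phi'$ are continuous at $\pm\sigma_0$. Near $0$ and near infinity, $d$ is an inverse stereographic projection. Hence $d$ is a nonconstant weak solution on $\RR^2$, with finite energy and $d\cdot e_3\geq-\sin\delta\geq-\delta$. On the unit disc, the coefficients $\lambda(\log|nx|)$ converge to $1$ in measure. The maps $d(nx)$ converge to $e_3$ weakly in $H^1$, but not strongly near the origin. This completes the proof of Theorem \ref{thmcomp}.\qed

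\section{Existence of a global solution}\label{sec:exist}

\noindent We apply Sections \ref{sec:approx} and \ref{sec:limit} to the state defined by the data \eqref{data}. Recall that $\Ee(0)\leq\Ee_0$, and that $\Ee(t)=\frac12\int\rho|u|^2(t)+E(c(t),d(t))$ for a.e.\ $t$. So the energy inequality \eqref{energy} follows from $\Theta\geq0$.

\subsection{Existence: the planar case}

\begin{proof}[Proof of Theorem \ref{thm2d}]
Let $\ee_1$ and $\alpha$ be the constants of Proposition \ref{epsreg}. Set $\ee_0=\kappa\ee_1/16$ and
\[
T_1=\inf\{t\geq0:\Theta(t)\geq\ee_0\}.
\]
Since $\Theta$ is upper semicontinuous and $\Theta(0)=0$, we have $T_1>0$. If $T_1$ is finite, then $\Theta(T_1)\geq\ee_0$.

Fix $T<T_1$. We claim that there are $r_0>0$ and $n_0$ such that
\begin{equation}\label{noconc}
\int_{B_{r_0}(x)\cap\Omega}|\nabla\hat d_n(t)|^2\leq\frac{\ee_1}2\qquad\text{for all }n\geq n_0,\ t\leq T,\ x\in\Omega .
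\end{equation}
Otherwise, along a subsequence, there are times $\theta_n\to t\leq T$ and discs $D_n$ with radii tending to zero such that
\[
\frac{\ee_1}2<\int_{D_n\cap\Omega}|\nabla\hat d_n(\theta_n)|^2\leq2\|\nabla\hat d_n(\theta_n)-\nabla d(t)\|_{L^2}^2+2\int_{D_n\cap\Omega}|\nabla d(t)|^2 .
\]
By \eqref{key}, the upper limit of the right-hand side is at most $4\ee_0/\kappa=\ee_1/4$. This contradiction proves \eqref{noconc}.

Each $\hat d_n(t)$ is continuous by Lemma \ref{morrey}, and it satisfies \eqref{mol} with the field $h_n(t)$. Let $\Omega'\Subset\Omega$. By \eqref{noconc}, Proposition \ref{epsreg} applies in every disc centred in $\Omega'$ with radius
\[
R=\min\Big\{r_0,\ \operatorname{dist}(\Omega',\partial\Omega),\ \frac{\sqrt{\ee_1/2}}{1+\|h_n(t)\|_{L^2}}\Big\}.
\]
Hence, for $n\geq n_0$ and $t\leq T$,
\begin{equation}\label{holder}
\|\hat d_n(t)\|_{C^\alpha(\Omega')}\leq C(\Omega',T)\,\big(1+\|h_n(t)\|_{L^2}\big)^\alpha .
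\end{equation}
By the Fatou lemma, $d\in L^{2/\alpha}(0,T;C^\alpha(\Omega'))$.

We now verify the hypothesis of Lemma \ref{criterion}. Fix $t<T_1$ and a subsequence along which $\|h_n(t)\|_{L^2}$ is bounded, and omit $t$ from the notation. By \eqref{holder}, $\hat d_n\to d$ locally uniformly. Let $0\leq\eta\in C_c^\infty(\Omega)$, and test the equation of $\hat d_n$, in the form \eqref{natural}, with $\eta(\hat d_n-d)$. Its right-hand side is bounded in $L^1$. With $A_n=A(c_n,\hat d_n)$, we obtain
\[
\int\eta\,A_n\nabla\hat d_n:\nabla\hat d_n=\int\eta\,P_{\hat d_n}A_n\nabla\hat d_n:\nabla d+o(1)\longrightarrow\int\eta\,A\nabla d:\nabla d .
\]
By Lemma \ref{quad} and (H1), $\hat d_n\to d$ in $H^1_{loc}$. Thus Lemma \ref{criterion} applies with $T_*=T_1$.

If $T_1=\infty$, the proof is complete. Otherwise,
\[
\Ee(T_1)+\int_0^{T_1}\Dd\leq\Ee(0)-\ee_0,
\]
and we repeat the whole construction from the state $(c(T_1),\ell(T_1),d(T_1))$. The class $\Aa$ does not change. This produces a time $T_2>T_1$, and so on. The energy is nonnegative and each restart lowers it by at least $\ee_0$, so there are $J\leq\Ee_0/\ee_0$ restarts.

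The functions $c$, $\ell$ and $d$ are continuous across each $T_j$. Hence the equations for $c$ and $d$, and the identity \eqref{mom}, hold on the whole half-line. Adding the energy inequalities of the successive intervals gives
\[
\Ee(t)+\int_0^t\Dd\leq\Ee_0-j\ee_0\qquad\text{for }t\geq T_j . \qedhere
\]
\end{proof}

\subsection{Existence: the case of arbitrary dimension}

\begin{proof}[Proof of Theorem \ref{thmNd}]
Under (H3) we have $g=0$ in the relaxation step. Suppose that $d^i\cdot e_3\geq0$, and let $v=(v_1,v_2,v_3)$ minimize $\Phi_{s_i}$. The map $v^+=(v_1,v_2,|v_3|)$ lies in $H^1$ and satisfies $|v^+-d^i|\leq|v-d^i|$. Since $v-d^i\in H^1_0$, it follows that $v^+\in\Aa$. Moreover $|\nabla v^+|=|\nabla v|$, so $v^+$ is also a minimizer. We select $\hat d^i=v^+$, which Lemma \ref{step} allows. The transport step does not change the range. By induction, all the approximate directors lie in the hemisphere, and so does $d$.

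Under (H3), relation \eqref{mol} for $\hat d_n(t)$ is exactly \eqref{approxharm}, with $\lambda_n=\lambda(c_n(t))$ and $f_n=P_{\hat d_n(t)}h_n(t)$. By Proposition \ref{limit}, for every $t$ we have $\lambda(c_n(t))\to\lambda(c(t))$ in measure and $\hat d_n(t)\wto d(t)$ in $H^1$. Theorem \ref{thmcomp} therefore gives the hypothesis of Lemma \ref{criterion} with $T_*=\infty$, and $(c,u,d)$ is a global weak solution.
\end{proof}

Without the hemisphere condition, the method gives the following weaker statement.

\begin{prop}\label{smalldefect}
Let $N\geq2$, assume {\rm(H1)--(H3)}, and let $\ee>0$. For all data \eqref{data}, there is a triple $(c,u,d)$ which satisfies Definition \ref{def} with $\Sigma$ replaced by $\Sigma-\mathfrak R$. Here $\mathfrak R(t)$ is a measure on $\Omega$ with values in the nonnegative symmetric matrices, and $\tr\mathfrak R(t)(\Omega)\leq\ee$ for a.e.\ $t$.
\end{prop}

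\begin{proof}
Since $P_d\zeta=-d\times(d\times\zeta)$, relation \eqref{mol} is equivalent under (H3) to $\Div(\lambda\,d\times\nabla d)=d\times h$. This form passes to the limit under the convergences of Proposition \ref{limit}. Along a further subsequence, let $\mathfrak R$ be the weak-$*$ limit of
\[
\lambda(c_n)\,(\nabla\hat d_n-\nabla d)^T(\nabla\hat d_n-\nabla d)
\]
in the dual of $L^1(0,T;C_0(\Omega))$, for every $T$. By Lemma \ref{quad}, $\Sigma_n\to\Sigma-\mathfrak R$ in distributions, so \eqref{mom} holds with this stress. By \eqref{key} and the Fatou lemma, $\tr\mathfrak R(t)(\Omega)\leq C\Theta(t)$ for a.e.\ $t$, with $C=2\kappa^{-1}\max_Z\lambda$. As in the proof of Theorem \ref{thm2d}, we restart each time $\Theta$ reaches $\ee/C$. This happens finitely many times.
\end{proof}

\appendix
\section{Estimates in the plane}

\noindent Here $N=2$, and $c$ is an arbitrary measurable function with values in $Z$. We use Morrey's Dirichlet growth theorem \cite[Theorem 3.5.2]{Mo}: if $\int_{B_s(y)}|\nabla d|^2\leq M^2s^{2\alpha}$ for all $y\in B_{r/2}(x)$ and $s\leq r/2$, then $[d]_{C^\alpha(B_{r/4}(x))}\leq C_\alpha M$.

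The first lemma is Morrey's classical comparison argument. Its constants degenerate with the time step, and only its qualitative conclusion is used.

\begin{lemma}\label{morrey}
Every minimizer $\hat d$ of $\Phi_s$ is continuous in $\Omega$.
\end{lemma}

\begin{proof}
Let $e(r)=\int_{B_r(x)}|\nabla\hat d|^2$, where $B_r(x)\Subset\Omega$ and $r$ is so small that $e(r)\leq1$. For a.e.\ $r$, the trace of $\hat d$ on $\partial B_r(x)$ has oscillation at most $(2\pi re'(r))^{1/2}$. Its harmonic extension $v$ satisfies $\int_{B_r(x)}|\nabla v|^2\leq re'(r)$.

If $2\pi re'(r)\leq1/4$, then $|v|\geq1/2$, and we may replace $\hat d$ by $v/|v|$ in the disc. Minimality gives
\[
e(r)\leq C_1\,re'(r)+C_2\,r,
\]
where $C_1$ depends on $A$, and $C_2$ also depends on $s$, $\gamma$ and $g$. We may take $C_1\geq8\pi$, and then the inequality also holds when $2\pi re'(r)>1/4$. Thus $(r^{-1/C_1}e)'\geq-C_2r^{-1/C_1}$, and the right-hand side is integrable at $0$. Hence $e(r)\leq Cr^{1/C_1}$, locally uniformly in $x$, and the Dirichlet growth theorem applies.
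\end{proof}

Expanding $\nabla(P_d\zeta)$, we see that \eqref{mol} takes the form
\begin{equation}\label{natural}
-\Div(P_dA\nabla d)=b-P_dh,\qquad|b|\leq C_0|\nabla d|^2,
\end{equation}
where $C_0$ depends only on $A$. Since $P_d\nabla d=\nabla d$, we have $P_dA\nabla d:\nabla d=A\nabla d:\nabla d\geq\kappa|\nabla d|^2$.

\begin{prop}\label{epsreg}
There are $\ee_1,\alpha\in(0,1)$ and $C$, depending only on $A$, with the following property. Let $d\in H^1(B_R;\SSS^2)$ be continuous and satisfy \eqref{mol} in $B_R$. If
\[
\int_{B_R}|\nabla d|^2+R^2\int_{B_R}|h|^2\leq\ee_1,
\]
then $[d]_{C^\alpha(B_{R/32})}\leq CR^{-\alpha}$.
\end{prop}

\begin{proof}
By scaling, we may assume that $B_R$ is the unit disc. Put $\delta=\min\{1,\kappa/(2C_0)\}$.

\smallskip\noindent\emph{Step 1.} We show that, if $B_r(x)\subset B_1$ and $\osc_{B_r(x)}d\leq\delta$, then
\begin{equation}\label{improve}
[d]_{C^\alpha(B_{r/4}(x))}\leq C\ee_1^{1/4}r^{-\alpha},
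\end{equation}
with $C$ and $\alpha$ independent of $\ee_1$. We use Widman's hole-filling method \cite{Wi}. Let $y\in B_{r/2}(x)$, $s\leq r/2$ and $e(s)=\int_{B_s(y)}|\nabla d|^2$. Let $\bar d$ be the mean of $d$ on the annulus $B_s(y)\setminus B_{s/2}(y)$. Choose $\eta\in C_c^\infty(B_s(y))$ equal to $1$ on $B_{s/2}(y)$, with $0\leq\eta\leq1$ and $|\nabla\eta|\leq4/s$.

Test \eqref{natural} with $\eta^2(d-\bar d)$. Since $|d-\bar d|\leq\delta$, the term containing $b$ is absorbed by the left-hand side. The Poincar\'e inequality on the annulus gives
\[
e(s/2)\leq C\big(e(s)-e(s/2)\big)+Cs\|h\|_{L^2}.
\]
Hence $e(s/2)\leq4^{-\alpha}e(s)+s\sqrt{\ee_1}$ for some $\alpha\in(0,1/2)$. Iterating from $s=r/2$, we get $e(s)\leq C\sqrt{\ee_1}\,(s/r)^{2\alpha}$, and \eqref{improve} follows.

\smallskip\noindent\emph{Step 2.} We remove the assumption on the oscillation. Let $\varrho(x)=3/4-|x|$. Say that $\vartheta\in(0,1/4]$ is admissible if
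\[
\osc_{B_{\vartheta\varrho(x)}(x)}d\leq\delta\qquad\text{for every }x\in B_{3/4}.
\]
Since $d$ is uniformly continuous on $B_{3/4}$, all small $\vartheta$ are admissible.

Suppose that $\vartheta\leq1/8$ is admissible, and let $x\in B_{3/4}$. Every $y\in B_{2\vartheta\varrho(x)}(x)$ satisfies $\varrho(y)\geq\frac34\varrho(x)$. So \eqref{improve}, applied to $B_{\vartheta\varrho(y)}(y)$, bounds the oscillation of $d$ on $B_{\vartheta\varrho(x)/8}(y)$ by $C\ee_1^{1/4}$. Any two points of $B_{2\vartheta\varrho(x)}(x)$ are joined by a chain of at most $33$ such discs. We fix $\ee_1$ so that $33C\ee_1^{1/4}\leq\delta$. Then $2\vartheta$ is admissible.

Starting from a small power of $2$, we conclude that $1/4$ is admissible. The result follows from \eqref{improve} with $x=0$ and $r=3/16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, Birkh\"auser, 2005.

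\bibitem{BCGS} F. Bethuel, J.-M. Coron, J.-M. Ghidaglia and A. Soyeur, \emph{Heat flows and relaxed energies for harmonic maps}, in: Nonlinear diffusion equations and their equilibrium states 3, Birkh\"auser, 1992.

\bibitem{BFH} D. Breit, E. Feireisl and M. Hofmanov\'a, \emph{Solution semiflow to the isentropic Euler system}, Arch. Ration. Mech. Anal. \textbf{235} (2020).

\bibitem{CDY} K.-C. Chang, W.-Y. Ding and R. Ye, \emph{Finite-time blow-up of the heat flow of harmonic maps from surfaces}, J. Differential Geom. \textbf{36} (1992).

\bibitem{Ch} Y. Chen, \emph{The weak solutions to the evolution problems of harmonic maps}, Math. Z. \textbf{201} (1989).

\bibitem{DA} F. De Anna, \emph{Global solvability of the inhomogeneous Ericksen--Leslie system with only bounded density}, arXiv:1503.01623.

\bibitem{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989).

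\bibitem{DHW} H. Du, T. Huang and C. Wang, \emph{Weak compactness property of simplified nematic liquid crystal flows in dimension two}, Math. Z. \textbf{302} (2022).

\bibitem{EL} E. Emmrich and R. Lasarzik, \emph{Existence of weak solutions to the Ericksen--Leslie model for a general class of free energies}, arXiv:1711.10277.

\bibitem{Er} J. L. Ericksen, \emph{Hydrostatic theory of liquid crystals}, Arch. Ration. Mech. Anal. \textbf{9} (1962).

\bibitem{Ho} M.-C. Hong, \emph{Global existence of solutions of the simplified Ericksen--Leslie system in dimension two}, Calc. Var. Partial Differential Equations \textbf{40} (2011).

\bibitem{HX} M.-C. Hong and Z. Xin, \emph{Global existence of solutions of the liquid crystal flow for the Oseen--Frank model}, arXiv:1010.4083.

\bibitem{HLW} J. Huang, F. Lin and C. Wang, \emph{Regularity and existence of global solutions to the Ericksen--Leslie system in $\RR^2$}, arXiv:1305.5988.

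\bibitem{HPZ} J. Huang, M. Paicu and P. Zhang, \emph{Global well-posedness of incompressible inhomogeneous fluid systems with bounded density or non-Lipschitz velocity}, Arch. Ration. Mech. Anal. \textbf{209} (2013).

\bibitem{JT} F. Jiang and Z. Tan, \emph{Global weak solution to the flow of liquid crystals system}, Math. Methods Appl. Sci. \textbf{32} (2009).

\bibitem{Ko} J. Kortum, \emph{Concentration-cancellation in the Ericksen--Leslie model}, Calc. Var. Partial Differential Equations \textbf{59} (2020).

\bibitem{La} R. Lasarzik, \emph{Measure-valued solutions to the Ericksen--Leslie model equipped with the Oseen--Frank energy}, Nonlinear Anal. \textbf{179} (2019).

\bibitem{Le} F. M. Leslie, \emph{Some constitutive equations for liquid crystals}, Arch. Ration. Mech. Anal. \textbf{28} (1968).

\bibitem{JL} J. Li, \emph{Global strong and weak solutions to inhomogeneous nematic liquid crystal flows in two dimensions}, Nonlinear Anal. \textbf{99} (2014).

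\bibitem{LLW} F. Lin, J. Lin and C. Wang, \emph{Liquid crystal flows in two dimensions}, Arch. Ration. Mech. Anal. \textbf{197} (2010).

\bibitem{LL} F. Lin and C. Liu, \emph{Nonparabolic dissipative systems modeling the flow of liquid crystals}, Comm. Pure Appl. Math. \textbf{48} (1995).

\bibitem{LW} F. Lin and C. Wang, \emph{Global existence of weak solutions of the nematic liquid crystal flow in dimension three}, Comm. Pure Appl. Math. \textbf{69} (2016).

\bibitem{Li} P.-L. Lions, \emph{Mathematical topics in fluid mechanics. Vol. 1: Incompressible models}, Oxford University Press, 1996.

\bibitem{LLTZ} Q. Liu, S. Liu, W. Tan and X. Zhong, \emph{Global well-posedness of the 2D nonhomogeneous incompressible nematic liquid crystal flows with vacuum}, arXiv:1507.06471.

\bibitem{Mo} C. B. Morrey, \emph{Multiple integrals in the calculus of variations}, Springer, 1966.

\bibitem{Mu} F. Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{5} (1978).

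\bibitem{St1} M. Struwe, \emph{On the evolution of harmonic mappings of Riemannian surfaces}, Comment. Math. Helv. \textbf{60} (1985).

\bibitem{St2} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. \textbf{160} (1988).

\bibitem{WW} M. Wang and W. Wang, \emph{Global existence of weak solution for the 2-D Ericksen--Leslie system}, arXiv:1305.0622.

\bibitem{WWZ} W. Wang, W. Wang and Z. Zhang, \emph{Existence of weak solutions for two-phase matrix-valued harmonic map flows}, arXiv:2506.16278.

\bibitem{Wi} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic systems}, Manuscripta Math. \textbf{5} (1971).

\end{thebibliography}

\end{document}
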